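\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\hbar}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Av}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Analytic Bohr-Sommerfeld Expansions by Deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
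Let $P=p^w(x,\h D_x)$ be a self-adjoint operator on $L^2(\R)$ with an analytic
symbol whose energy curves are compact, regular and connected in a given range of
energies. Duraffour proved that the eigenvalues in this range are the values on
$2\pi\h\Z$ of a classical analytic symbol, up to $\O(e^{-c/\h})$. We give a short
proof within the ordinary Weyl calculus. We deform the harmonic oscillator into $P$
and show that each eigenvalue obeys a scalar differential equation, up to an
exponentially small error. The symbol is the time-one map of this equation. The
Maslov correction and the numbering of the eigenvalues come from the initial
condition.
\end{abstract}

\maketitle

\section{Introduction}

According to the \emph{Bohr-Sommerfeld} rule, the $k$-th energy level of a
one-dimensional quantum system is close to the energy of the classical orbit for
which
\[
\oint \xi\,dx=2\pi\h\,(k-\tfrac12).
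\]
For pseudo-differential operators with smooth symbols, this is the beginning of an
expansion that determines the eigenvalues modulo $\O(\h^\infty)$. See Helffer and
Robert \cite{HR}, Colin de Verdi\`ere \cite{CdV}, and the recent account by
V\~u Ng\d{o}c \cite{VN}.

For analytic symbols, Duraffour \cite{Du} proved that the expansion is a classical
analytic symbol and that it determines the eigenvalues modulo $\O(e^{-c/\h})$. He
notes that the construction of G\'erard and Sj\"ostrand \cite{GS} could in principle
serve the same purpose. His proof takes place in the Bargmann space. It obtains local
solutions from Sj\"ostrand's analytic WKB theorem, glues them with a $\overline\partial$
estimate, computes their holonomy, and inverts the resulting analytic symbol. The
smooth Bohr-Sommerfeld rule is then used to show that no eigenvalue has been missed.
Deleporte and Le Floch \cite{DL} reach the same precision for Berezin-Toeplitz
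operators, by a normal form based on complex Fourier integral operators.

The purpose of this article is to prove Duraffour's theorem without these tools. We
construct no approximate eigenfunction, and we assume neither the smooth rule nor any
theorem of analytic microlocal analysis. The semiclassical input consists of three
textbook facts about smooth symbols, stated in Section \ref{sec:weyl}. The proof also
shows that the integer $k$ in the rule is the rank of the eigenvalue, counted from the
bottom of the spectrum. It does not give the WKB form of the eigenfunctions.

The guiding idea is Ehrenfest's adiabatic principle \cite{Eh}: a deformation of the
Hamiltonian preserves the action of each level. The closest use of it that we know is
by Wu, Nguyen, Claeys and Polkovnikov \cite[Section II.B]{WNCP}. They connect a
single-well potential to the harmonic oscillator and apply the Hellmann-Feynman
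formula, which gives a formal derivation of the rule and of its $\h^2$ correction.
Cargo, Gracia-Saz, Littlejohn, Reinsch and Rios \cite{CGLRR} had earlier used a
homotopy and the Moyal product to compute a formal normal form. The combination of the
Hellmann-Feynman formula with hypervirial identities, as a way of avoiding wave
functions, goes back to Swenson and Danforth \cite{SD} in perturbation theory. What we
add is an exponentially accurate solution of the hypervirial identities, Proposition
\ref{prop:mean}. Its proof borrows two classical devices, the nested complex domains
of \cite[Chapter 1]{Sj} and the cutoff functions of Ehrenpreis.

\subsection{Formulation of the Problem}

\subsubsection{Hypotheses on the symbol}
We write $X=(x,\xi)$ and $\langle X\rangle=(1+|X|^2)^{1/2}$. An \emph{order function}
is a positive function $m$ on $\R^2$ such that, for some $C$ and $M$,
\begin{equation}\label{eq:order}
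m(X)\leq C\langle X-Y\rangle^M m(Y),\qquad X,Y\in\R^2 .
\end{equation}
Let $\mathfrak m$ be an order function. Let $p$ be holomorphic in a tube
$\U=\{Z\in\C^2:|\Im Z|<r_0\}$ and real on $\R^2$, with
$|p(Z)|\leq C\mathfrak m(\Re Z)$. As in \cite{Du}, we fix $E_1<E_2$ and assume the
following for some $\delta>0$.
\begin{enumerate}[label=\textit{H.\arabic*}, ref=\textit{H.\arabic*}]
\item\label{H1} The set $\{X\in\R^2:p(X)\leq E_2+\delta\}$ is compact.
\item\label{H2} For $E\in(E_1-\delta,E_2+\delta)$, the real level set $\{p=E\}$ is
nonempty and connected, and $\nabla p\neq0$ on it.
\item\label{H3} For some $C>0$, we have $p+C\geq \mathfrak m/C$ on $\R^2$.
\end{enumerate}
Each level set in \ref{H2} is then an analytic Jordan curve. We have $p>E$ outside it
by \ref{H1}, and hence $p<E$ inside it. The action $A(E)=\oint_{p=E}\xi\,dx$, oriented
by the Hamiltonian flow, is the area of $\{p\leq E\}$, and $A'>0$.

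For small $\h$, the Weyl quantization
\[
p^wu(x)=\frac1{2\pi\h}\iint e^{i(x-y)\xi/\h}\,p\bigl(\tfrac{x+y}2,\xi\bigr)u(y)\,dy\,d\xi
\]
is essentially self-adjoint on $\Sch(\R)$ and bounded below (Lemma \ref{lem:apriori}).
Let $P$ be its closure and $\mu_1(P)\leq\mu_2(P)\leq\cdots$ its min-max values. Below
the essential spectrum, these list the eigenvalues with multiplicity.

\subsubsection{The Main Theorem}
The definition of a classical analytic symbol is recalled in Appendix \ref{apx}. The
following statement is \cite[Theorem 1.4]{Du}, together with the numbering
\eqref{eq:main}.

\begin{theorem}\label{thm}
There are an open interval $J\supset A([E_1,E_2])$, a classical analytic symbol
$\lambda(\h,I)=A^{-1}(I-\pi\h)+\O(\h^2)$ on a complex neighbourhood of $J$, and
$C,c>0$ such that, for small $\h$ and all $k$ in
$\mathcal K_\h:=\{k\in\Z:2\pi k\h\in J\}$,
\begin{equation}\label{eq:main}
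|\mu_k(P)-\lambda(\h,2\pi k\h)|\leq Ce^{-c/\h}.
\end{equation}
Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each point of $\sigma(P)\cap(E_1,E_2)$ is within $Ce^{-c/\h}$ of
$\lambda(\h,2\pi k\h)$ for exactly one $k\in\mathcal K_\h$;
\item if $k\in\mathcal K_\h$ and $\lambda(\h,2\pi k\h)\in(E_1,E_2)$, then exactly one
point of $\sigma(P)$ is within $Ce^{-c/\h}$ of this number;
\item the spectrum of $P$ in $(E_1,E_2)$ consists of simple eigenvalues.
\end{enumerate}
\end{theorem}

\subsection{Outline of the Proof}
Section \ref{sec:weyl} records linear relations between the mean values $(g^wu,u)$ of
observables in an eigenstate $u$. In Section \ref{sec:geom} we join the harmonic
oscillator to $p$, up to additive constants, by a path of analytic symbols $q_t$. Along
this path an eigenvalue $\mu$ moves with velocity $(\dot q_t^wu,u)$, where the dot
means $\partial_t$. In Section \ref{sec:exp} we show that the relations determine this
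velocity:
\[
\dot\mu=\sum_{n<N}\h^{2n}f_n(t,\mu)+\O\bigl((C\h N)^{2N}\bigr).
\]
We then take $N$ to be a small multiple of $1/\h$ and integrate from $t=0$ to $t=1$.

\section{Weyl calculus and mean values in eigenstates}\label{sec:weyl}

\textit{This section collects what we need about operators. Analyticity enters only
through Cauchy's inequalities for the symbol.}

\subsection{The Weyl Calculus}
Let $S(m)$ be the space of smooth $a$ on $\R^2$ with $\partial^\alpha a=\O(m)$ for
every $\alpha$. We use the following facts, for which see \cite[Chapters 7--8]{DS} or
\cite[Chapters 4 and 8]{Zw}.
\begin{enumerate}[label=\textit{W.\arabic*}, ref=\textit{W.\arabic*}]
\item\label{W1} For $a\in S(m)$, the operator $a^w$ acts on $\Sch$ and on $\Sch'$, and
is symmetric on $\Sch$ if $a$ is real. We have $a^wb^w=(a\#_\h b)^w$, where
\[
a\#_\h b=e^{\frac\h{2i}(\partial_\xi\partial_y-\partial_x\partial_\eta)}
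a(x,\xi)b(y,\eta)\big|_{(y,\eta)=(x,\xi)} .
\]
The map $\#_\h:S(m_1)\times S(m_2)\to S(m_1m_2)$ is continuous, uniformly for
$0\leq\h\leq1$.
\item\label{W2} The $L^2$ operator norm of $a^w$ is bounded by a fixed seminorm of $a$
in $S(1)$. If $a\in C_c^\infty$, then $a^w$ is compact.
\item\label{W3} If $a\in S(m)$ and $|a|\geq m/C$, then for small $\h$ the symbol $a$
has a two-sided inverse for $\#_\h$, which is bounded in $S(1/m)$.
\end{enumerate}
The bounds and the threshold for $\h$ depend on the order functions only through the
constants in \eqref{eq:order}. For \ref{W1}, this is because $\#_\h$ commutes with
translations and $a(X+\cdot)/m(X)$ is bounded in $S(\langle\cdot\rangle^M)$. It then
holds for \ref{W3}, whose proof consists in inverting $a\#_\h a^{-1}$ and
$a^{-1}\#_\h a$, both equal to $1+\O(\h)$ in $S(1)$.

Set
\[
B_n^{h}(a,b)=\frac1{2^n}\sum_{|\alpha|=n}\frac{(-1)^{\alpha_2}}{\alpha!}\,
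(\partial_\xi^{\alpha_1}\partial_x^{\alpha_2}a)\,\#_h\,
(\partial_x^{\alpha_1}\partial_\xi^{\alpha_2}b).
\]
Since $\#_0$ is the pointwise product, $B_n^0(b,a)=(-1)^nB_n^0(a,b)$. Taylor's formula
in $\h$ reads
\begin{equation}\label{eq:taylor}
a\#_\h b=\sum_{j<L}\Bigl(\frac\h i\Bigr)^jB_j^0(a,b)
+\Bigl(\frac\h i\Bigr)^L\int_0^1L(1-s)^{L-1}B_L^{s\h}(a,b)\,ds .
\end{equation}

\subsection{Hypervirial Identities}

\begin{definition}
A function $q$, holomorphic on $\U$ and real on $\R^2$, is \emph{admissible} with
constants $(C_0,M)$ if, with $m:=q+C_0$, we have for all $X\in\R^2$ and $Z\in\U$
\begin{gather}
m(X)\geq1,\qquad q(0)\leq C_0,\qquad |q(Z)|\leq C_0\langle\Re Z-X\rangle^Mm(X),
\label{eq:adm1}\\
q(X)\geq 2c_0\quad\text{if }|X|\geq C_0,\qquad\text{where }c_0:=1/C_0 .\label{eq:adm2}
\end{gather}
\end{definition}

Let $q$ be admissible. In this section all constants, and the threshold for $\h$,
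depend only on $C_0$, $M$ and $r_0$. By \eqref{eq:adm1}, $m$ is an order function,
$m\leq C\langle X\rangle^M$, and
\begin{equation}\label{eq:cauchy}
|\partial^\alpha q(Z)|\leq C^{|\alpha|}\alpha!\,m(\Re Z)
\qquad(\alpha\neq0,\ |\Im Z|\leq r_0/2).
\end{equation}

\begin{lemma}[A priori bound]\label{lem:apriori}
For small $\h$, the operator $q^w$ is essentially self-adjoint on $\Sch$, bounded
below, and has discrete spectrum in $(-\infty,c_0)$. Let $u$ be a normalized
eigenfunction with eigenvalue $\lambda<c_0$. Then $u\in\Sch$, and
\[
\ell(g):=(g^wu,u)
\]
is bounded in modulus by a fixed seminorm of $g$ in $S(\langle X\rangle^{2M})$.
\end{lemma}

\begin{proof}
By \ref{W3}, the operators $q^w\pm i$ are bijective on $\Sch$, which gives essential
self-adjointness. Choose $0\leq\psi\in C_c^\infty$ with $q+\psi\geq2c_0$. For
$\lambda\leq c_0$ we have $q+\psi-\lambda\geq(m+|\lambda|)/C$. By \ref{W3}, this symbol
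has an inverse $e$ which is bounded in $S(1)$. So $(q+\psi)^w$ has no spectrum in
$(-\infty,c_0]$. Since $\psi^w$ is compact, the claims about the spectrum follow.
Finally $u=(e\#_\h\psi)^wu$, and $e\#_\h\psi$ is bounded in $\Sch(\R^2)$. Thus
$u\in\Sch$, and \ref{W2} applied to $g\#_\h e\#_\h\psi$ bounds $\ell(g)$.
\end{proof}

For $\lambda\in\C$, define the differential operators $B_jg:=B_j^0(q-\lambda,g)$. In
particular
\[
B_0=q-\lambda,\qquad B_1=\tfrac12H_q,\qquad\text{where }
H_q=\partial_\xi q\,\partial_x-\partial_xq\,\partial_\xi .
\]

\begin{lemma}[Hypervirial identities]\label{lem:hyper}
There are $C>0$ and an integer $d\geq0$ such that, for $u$ and $\lambda$ as in Lemma
\ref{lem:apriori}, $n\geq1$, $\nu\in\{0,1\}$ and $g\in S(\langle X\rangle^M)$,
\[
\Bigl|\sum_{j<n}(-\h^2)^j\ell(B_{2j+\nu}g)\Bigr|\leq(C\h)^{2n}
\max_{2n+\nu\leq|\gamma|\leq2n+\nu+d}\ \sup_X\,\langle X\rangle^{-M}|\partial^\gamma g(X)| .
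\]
\end{lemma}

\begin{proof}
Since $(q^w-\lambda)u=0$, the form $\ell$ vanishes on $(q-\lambda)\#_\h g$ and on
$g\#_\h(q-\lambda)$. Expand both by \eqref{eq:taylor} with $L=2n+\nu$. By \ref{W1} and
Lemma \ref{lem:apriori}, $|\ell(a\#_{s\h}b)|$ is bounded by a product of seminorms of
$a$ and $b$ in $S(\langle X\rangle^M)$, of some fixed order $d$. For $|\alpha|=L$, this
seminorm of $\partial^\alpha q/\alpha!$ is at most $C^L$, by \eqref{eq:cauchy}. The
value of $\ell$ on either remainder is therefore at most $(C\h)^L$ times the maximum in
the statement. If $\nu=0$, add the two expansions. If $\nu=1$, subtract them and divide
by $\h$.
\end{proof}

\section{Geometry of the deformation}\label{sec:geom}

\textit{We fix an energy $E\in[E_1,E_2]$, put $I_0=A(E)$, and deform a circle into the
curve $\{p=E\}$ while keeping the enclosed area equal to $I_0$.}

\subsection{A Path from the Harmonic Oscillator}
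Set
\[
q_0=x^2+\xi^2-I_0/\pi,\qquad q_1=p-E,
\]
and $\Omega(s)=\{(\theta,y)\in(\C/2\pi\Z)\times\C:|\Im\theta|<s,\ |y|<s\}$.

\begin{lemma}[Deformation]\label{lem:path}
There is a family $q_t=(1-t)q_0+tq_1+v_t$, $t\in[0,1]$, with $v_0=v_1=0$, such that the
following holds for every small enough $r>0$.
\begin{enumerate}
\item The map $t\mapsto v_t$ is smooth with values in the bounded holomorphic functions
on $\U$. The $q_t$ are admissible with the same constants.
\item There is an angle $\theta_t$ such that $(\theta_t,q_t)$ is a diffeomorphism from
the real set $\{|q_t|\leq3r\}$ onto $(\R/2\pi\Z)\times[-3r,3r]$. The function
$\theta_t$ is holomorphic in a complex neighbourhood of this set, of fixed size. The
inverse diffeomorphism extends holomorphically near $\overline{\Omega(2r)}$, with
nonzero Jacobian and with values in $\{|\Im Z|<r_0/2\}$. Both extensions are continuous
in $t$.
\item The area $A_t(\lambda)$ of $\{q_t\leq\lambda\}$ satisfies $A_t(0)=I_0$.
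\end{enumerate}
\end{lemma}

\begin{proof}
Identify $(x,\xi)\in\R^2$ with $x+i\xi$, and let $\varphi$ be a Riemann map from the
unit disc $\mathbb D$ onto $\{p<E\}$. The boundary is an analytic Jordan curve, so
$\varphi$ extends univalently to a larger disc. The maps
\[
\varphi_t(z)=t\varphi(0)+\beta(t)\int_0^z\varphi'(t\zeta)\,d\zeta
\]
are univalent on that disc. We choose $\beta(t)>0$ so that $\varphi_t(\mathbb D)$ has
area $I_0$. The curves $\Gamma_t=\varphi_t(\partial\mathbb D)$ then go from
$\{q_0=0\}$ to $\{q_1=0\}$. By the isotopy extension theorem \cite[Chapter 8]{Hi},
$\Gamma_t=\Phi_t(\Gamma_0)$ for a smooth family of diffeomorphisms $\Phi_t$ of $\R^2$,
equal to the identity for $t=0$ and outside a fixed compact set. Put
\[
\tilde q_t=\bigl((1-t)q_0+t\,q_1\circ\Phi_1\bigr)\circ\Phi_t^{-1}
=(1-t)q_0+tq_1+\tilde v_t .
\]
Here $\tilde v_t(X)$ is smooth, has compact support, and vanishes for $t=0,1$.

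Both $q_0$ and $q_1\circ\Phi_1$ are negative inside $\Gamma_0$, positive outside, and
have nonzero gradient on it. So $\tilde q_t$ has the same properties relative to
$\Gamma_t$. Use the coordinates $X=\varphi_t(se^{i\theta})$ near $\Gamma_t$. By
compactness and \ref{H1}, there are $\eta,c>0$ such that
\begin{equation}\label{eq:ring}
\begin{gathered}
\partial_s\tilde q_t\geq c\ \text{ on the ring }|s-1|\leq\eta,\\
\tilde q_t\leq-c\ \text{ on its inner side},\qquad
\tilde q_t\geq c\ \text{ on its outer side}.
\end{gathered}
\end{equation}

Now replace $\tilde v_t$ by $\tilde v_t*G$, where $G$ is a narrow Gaussian of integral
one. This function is entire, bounded on $\U$, and as close as we wish to $\tilde v_t$
in $C^1(\R^2)$, uniformly in $t$. So \eqref{eq:ring} persists with $c/2$ in place of
$c$, and the level sets with $|\lambda|<c/2$ are graphs $s=s(\theta)$. The area they
enclose is smooth in $(t,\lambda)$, is close to $I_0$ at $\lambda=0$, and has
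$\lambda$-derivative bounded below by a positive constant independent of $G$. It
therefore equals $I_0$ at a unique small level $e(t)$, which is smooth in $t$ and
vanishes at $t=0,1$. Take $v_t=\tilde v_t*G-e(t)$. Then (3) holds.

For (2), take $\theta_t=\arg\varphi_t^{-1}$. It extends holomorphically in $(x,\xi)$,
continuously in $t$, because it is locally a holomorphic function of $x+i\xi$ plus one
of $x-i\xi$. The rest of (2) follows from the holomorphic inverse function theorem and
compactness.

For (1), $q_0$ satisfies \eqref{eq:adm1}, and so does $q_1$ by \eqref{eq:order} and
\ref{H3}. These conditions are convex in $q$, and they survive the addition of $v_t$ if
$C_0$ is increased. Condition \eqref{eq:adm2} follows from the persistence of
\eqref{eq:ring}.
\end{proof}

\subsection{Averages along the Energy Curves}
We read functions on $\{|q_t|<2r\}$ in the coordinates $(\theta,y)=(\theta_t,q_t)$. In
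these coordinates $H_{q_t}=\omega\,\partial_\theta$ and
$dx\,d\xi=d\theta\,dy/|\omega|$, where $\omega=H_{q_t}\theta_t$ is real and nonzero at
real points. We fix $r<\min(c_0,\delta)$ so small that $\Re(1/\omega)$ does not vanish
on $\overline{\Omega(2r)}$, for any $t$. For $g$ holomorphic on $\Omega(r)$ and
$\lambda\in\C$ with $|\lambda|<r/4$, the time average
\[
\Av_{t,\lambda}\,g=\int_0^{2\pi}\frac{g(\theta,\lambda)}{\omega(\theta,\lambda)}\,d\theta
\ \Big/\int_0^{2\pi}\frac{d\theta}{\omega(\theta,\lambda)}
\]
is then defined, and is bounded by $C\sup_{\Omega(r)}|g|$. For real $\lambda$, the
first variation of the area gives $\partial_\lambda A_t=\int d\theta/|\omega|$ and
$\partial_tA_t=-\int\dot q_t\,d\theta/|\omega|$. Hence
\begin{equation}\label{eq:adiab}
f_0(t,\lambda):=\Av_{t,\lambda}\,\dot q_t
=-\frac{\partial_tA_t(\lambda)}{\partial_\lambda A_t(\lambda)} .
\end{equation}
This is the adiabatic invariance of the action: $A_t(\lambda(t))$ is constant along
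real solutions of $\dot\lambda=f_0(t,\lambda)$. Also $f_0(t,0)=0$, since $A_t(0)=I_0$.

\section{Construction of the expansion}\label{sec:exp}

\textit{We compute the velocity of an eigenvalue of $q_t^w$ with exponential accuracy,
and then integrate it. Constants are independent of $t$, $\lambda$, $\h$ and of all the
integer indices.}

\subsection{Expansion of the Mean Values}

\begin{proposition}\label{prop:mean}
There are functions $f_n(t,\lambda)$, continuous on $[0,1]\times\{|\lambda|<r/4\}$ and
holomorphic in $\lambda$, with $f_0=\Av_{t,\lambda}\,\dot q_t$ and
$|f_n|\leq(Cn)^{2n}$ for $n\geq1$, such that the following holds for small $\h$. If
$q_t^wu=\lambda u$, $\|u\|=1$ and $|\lambda|<r/4$, then for every $N\geq1$
\begin{equation}\label{eq:mean}
\Bigl|(\dot q_t^wu,u)-\sum_{n<N}\h^{2n}f_n(t,\lambda)\Bigr|\leq(C\h N)^{2N}.
\end{equation}
\end{proposition}

The idea is that every symbol $g$ is the sum of its average and of terms $B_0b$ and
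$B_1a$. By Lemma \ref{lem:hyper}, the mean value of these terms is $\h^2$ times that of
a new symbol, and we repeat. Each factor $\h^2$ must cost only two derivatives, so we
need norms in which this decomposition loses none. We omit the indices $t,\lambda$, and
we allow $\lambda$ to be complex, with $|\lambda|<r/4$, until $u$ appears.

\subsubsection{A scale of norms}
For $X\in\R^2$, let $D(X)$ be the closed complex polydisc with centre $X$ and radius
$2\rho$. Fix $0<\rho<\min(1,r_0/8)$ so small that:
\begin{enumerate}[label=(\alph*)]
\item if $|q(X)|\leq3r$, then $\theta$ is holomorphic on $D(X)$, with $|\Im\theta|<r$
and $|\nabla\theta|\leq C$;
\item if $|q(X)|\leq r/2$, then $(\theta,q)$ maps $D(X)$ into $\Omega(r)$;
\item if $|q(X)|\geq r/2$, then $|q-\lambda|\geq m(X)/C$ on $D(X)$.
\end{enumerate}
For (c), note that $|q(X)-\lambda|\geq|q(X)|/2\geq m(X)/C$, while $q$ varies by
$\O(\rho\,m(X))$ on $D(X)$. For smooth $g$, put
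\[
|g|_{X,k}=\sum_{|\alpha|\leq k}\frac{\rho^{|\alpha|}}{\alpha!}|\partial^\alpha g(X)| .
\]
With $\partial$ standing for $\partial_x$ or $\partial_\xi$, we have
\begin{equation}\label{eq:jets}
|fg|_{X,k}\leq|f|_{X,k}|g|_{X,k},\qquad
|\partial g|_{X,k-1}\leq\frac k\rho\,|g|_{X,k},\qquad
|g|_{X,k}\leq4\sup_{D(X)}|g| ,
\end{equation}
the last when $g$ is holomorphic on $D(X)$.

Fix an integer $K\geq1$. There is $\chi\in C_c^\infty(\{|q|<3r\})$, equal to $1$ on
$\{|q|\leq2r\}$, with $|\partial^\alpha\chi|\leq(CK)^{|\alpha|}$ for
$|\alpha|\leq K+1$. To obtain it, convolve the indicator function of $\{|q|\leq5r/2\}$
with $K+1$ mollifiers of width $1/(CK)$, and let each derivative fall on a different
factor; see \cite[Section 1.4]{Ho}. Summing the exponential series gives
\[
|\chi|_{X,K}+|\nabla\chi|_{X,K}\leq R:=C_1^K\qquad\text{for some }C_1\geq1 .
\]

Let $\mathcal A$ be the space of $g\in S(\langle X\rangle^M)$ whose restriction to
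$\{|q|<2r\}$ extends holomorphically to $\Omega(2r)$. For $0\leq k\leq K$, set
$\Omega_k=\Omega(r+rk/K)$ and
\begin{align*}
\|g\|_k&=\sup_{\Omega_k}|g|+R^{-1}\sup_{X\in\R^2}\langle X\rangle^{-M}|g|_{X,k},\\
\|g\|_k^*&=\sup_{\Omega_k}|g|+R^{-1}\sup_{X\in\R^2}m(X)\langle X\rangle^{-M}|g|_{X,k}.
\end{align*}
The value $+\infty$ is allowed. On $\Omega(2r)$, the vector fields $\partial_x$ and
$\partial_\xi$ have bounded holomorphic coefficients. So Cauchy's inequality,
\eqref{eq:jets} and \eqref{eq:cauchy} give
\begin{equation}\label{eq:rules}
\|\partial g\|_{k-1}^*\leq CK\|g\|_k^*,\qquad
\|(\partial^\alpha q)g\|_k\leq C^{|\alpha|}\alpha!\,\|g\|_k^*\quad(\alpha\neq0).
\end{equation}

\subsubsection{Division without loss}

\begin{lemma}[Division]\label{lem:div}
Every $g\in\mathcal A$ can be written
\[
g=\Av g+B_0b+B_1a,\qquad a,b\in\mathcal A\cap S(\langle X\rangle^M/m),
\]
with $\|b\|_k^*+\|\nabla a\|_k^*\leq C\|g\|_k$ for $0\leq k\leq K$. On $\Omega(2r)$,
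the functions $a$ and $b$ are determined by $g|_{\Omega(2r)}$, independently of $K$ and
$\chi$. They are continuous in $t$ and holomorphic in $\lambda$ there if $g$ is.
\end{lemma}

\begin{proof}
Set
\[
\sigma(\theta)=2\int_0^\theta\frac{g(\tau,\lambda)-\Av g}{\omega(\tau,\lambda)}\,d\tau,
\qquad a=\chi\,\sigma(\theta),\qquad b=\frac{g-\Av g-B_1a}{q-\lambda}.
\]
By the definition of $\Av$, the function $\sigma$ is $2\pi$-periodic. Both $\sigma$ and
$\sigma'$ are bounded on $\Omega_k$ by $C\sup_{\Omega_k}|g|$. We have
$\nabla a=\sigma\nabla\chi+\chi\sigma'\nabla\theta$, which reduces to
$\sigma'\nabla\theta$ on $\Omega(2r)$. By (a) and \eqref{eq:jets},
$|\nabla a|_{X,k}\leq CR\sup_{\Omega_k}|g|$. The factor $R$ is cancelled by the factor
$R^{-1}$ in the norm, and $m$ is bounded on the support of $\chi$. Therefore
$\|\nabla a\|_k^*\leq C\|g\|_k$.

By \eqref{eq:rules}, the numerator $\tilde g=g-\Av g-B_1a$ satisfies
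$\|\tilde g\|_k\leq C\|g\|_k$. On $\Omega(2r)$ it equals
$g-\Av g-\frac12\omega\sigma'$, which vanishes at $y=\lambda$. So
$b=\tilde g/(y-\lambda)$ is holomorphic there, and the maximum principle in $y$ gives
\[
\sup_{\Omega_k}|b|\leq\frac4r\sup_{\Omega_k}|\tilde g| .
\]
By (b) and \eqref{eq:jets}, this also bounds $m(X)|b|_{X,k}$ by $C\|g\|_k$ when
$|q(X)|\leq r/2$. When $|q(X)|\geq r/2$, (c) and \eqref{eq:jets} give
$m(X)|b|_{X,k}\leq C|\tilde g|_{X,k}$. This proves the bound on $\|b\|^*_k$. The last
inequality also holds for $k>K$, so $b\in S(\langle X\rangle^M/m)$. The final claims of
the lemma are visible in the formulas, the division by $y-\lambda$ being given by a
Cauchy integral.
\end{proof}

\subsubsection{Iteration}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Start from $g_0=\dot q$. It is holomorphic and $\O(\langle\Re Z\rangle^M)$ on $\U$, so
$\|g_0\|_K\leq C$. Let $(a_n,b_n)$ be the pair associated with $g_n$ by Lemma
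\ref{lem:div}, and define recursively
\[
g_n=-\sum_{j=1}^n\bigl(B_{2j}b_{n-j}+B_{2j+1}a_{n-j}\bigr)\in\mathcal A\quad(n\geq1),
\qquad f_n=(-1)^n\Av g_n .
\]
By Lemma \ref{lem:div}, the $f_n$ are continuous in $(t,\lambda)$, holomorphic in
$\lambda$, and independent of $K$. By construction,
\begin{equation}\label{eq:telescope}
\sum_{l+j=n}\bigl(B_{2j}b_l+B_{2j+1}a_l\bigr)=\delta_{n0}\,\dot q-\Av g_n\qquad(n\geq0).
\end{equation}

\textit{1) Size of the coefficients.}
The expression $B_{2j}b_l+B_{2j+1}a_l$ involves exactly $2j$ derivatives of $b_l$ and
of $\nabla a_l$. So \eqref{eq:rules} and Lemma \ref{lem:div} give a constant $C_2$ with
\[
\|B_{2j}b_l+B_{2j+1}a_l\|_{k-2j}\leq(C_2K)^{2j}\|g_l\|_k\qquad(2\leq2j\leq k\leq K).
\]
Since $\sum_{j\geq1}4^{-j}<1$, induction on $n$ yields
\begin{equation}\label{eq:gn}
\|g_n\|_{K-2n}\leq(2C_2K)^{2n}\|g_0\|_K\qquad(2n\leq K).
\end{equation}
Choosing $K=2n$ gives $|f_n|\leq(Cn)^{2n}$ for $n\geq1$.

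\textit{2) Size of the remainder.}
Now let $u$ and $\lambda$ be as in the statement, and choose $K=2N+d$. Multiply
\eqref{eq:telescope} by $(-\h^2)^n$, apply $\ell$, and sum over $n<N$. As $\ell(1)=1$,
\[
\ell(\dot q)-\sum_{n<N}\h^{2n}f_n
=\sum_{l<N}(-\h^2)^l\sum_{j<N-l}(-\h^2)^j\,\ell\bigl(B_{2j}b_l+B_{2j+1}a_l\bigr).
\]
Lemma \ref{lem:hyper} bounds the inner sum by $(C\h)^{2(N-l)}$ times weighted suprema
of derivatives of $b_l$ and $\nabla a_l$, of order at most $2(N-l)+d=K-2l$. By the
definition of the norms, Lemma \ref{lem:div} and \eqref{eq:gn}, these suprema are at
most
\[
R\,(K/\rho)^{K-2l}\bigl(\|b_l\|^*_{K-2l}+\|\nabla a_l\|^*_{K-2l}\bigr)\leq(CK)^K .
\]
The whole sum is thus at most $N\h^{2N}(CK)^K$. Since $d$ is fixed, this proves
\eqref{eq:mean}.
\end{proof}

\subsection{Motion of the Eigenvalues}
Let $\mu_k(t)$ be the $k$-th min-max value of $q_t^w$. We do not yet know that the
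eigenvalues are simple, and the domain of $q_t^w$ may change at $t=0$ and $t=1$. The
following form of a classical formula allows for both.

\begin{lemma}[Hellmann-Feynman]\label{lem:HF}
For small $\h$ and every $k\geq1$, the function $\mu_k$ is absolutely continuous on
$[0,1]$. For almost every $t$ with $\mu_k(t)<c_0$, we have
$\dot\mu_k(t)=(\dot q_t^wu,u)$ for some normalized eigenfunction $u$ of $q_t^w$ with
eigenvalue $\mu_k(t)$.
\end{lemma}

\begin{proof}
By the min-max principle in Ky Fan's form, and since $\Sch$ is a core,
\[
\Sigma_k(t):=\sum_{j\leq k}\mu_j(t)
=\inf\Bigl\{\sum_{j\leq k}(q_t^wu_j,u_j):u_1,\dots,u_k\in\Sch\text{ orthonormal}\Bigr\}.
\]
Each function of $t$ under the infimum is smooth. Its second derivative is at most $Ck$
by \ref{W2}, because $\ddot q_t=\ddot v_t$ is bounded in $S(1)$. So $\Sigma_k(t)-Ckt^2$
is finite, concave and upper semicontinuous on $[0,1]$. Such a function is continuous,
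and therefore absolutely continuous.

Suppose that $\mu_k(t)<c_0$ and that $\Sigma_k$ and $\Sigma_{k-1}$ are differentiable
at $t\in(0,1)$, where $\Sigma_0=0$. Let $u_1,\dots,u_k\in\Sch$ be orthonormal
eigenfunctions for $\mu_1(t),\dots,\mu_k(t)$. The function
$s\mapsto\sum_{j\leq k}(q_s^wu_j,u_j)$ touches $\Sigma_k$ from above at $s=t$, so the
two have the same derivative there. Subtract the corresponding identity for $k-1$.
\end{proof}

\begin{proposition}[Expansion near one energy]\label{prop:local}
There are $\varepsilon\in(0,I_0)$ and holomorphic functions $\lambda_n$ on the disc
$|I-I_0|<\varepsilon$, with $|\lambda_n|\leq C^{n+1}n^n$, $\lambda_0=A^{-1}$ and
$\lambda_1=-\pi(A^{-1})'$, such that
\begin{equation}\label{eq:local}
\Bigl|\mu_k(P)-\sum_{n<2N}\h^n\lambda_n(2\pi k\h)\Bigr|\leq(C\h N)^{2N}
\end{equation}
whenever $\h$ is small, $|2\pi k\h-I_0|<\varepsilon$ and
$1\leq N\leq\varepsilon/(2\h)$. These $\mu_k(P)$ lie below the essential spectrum.
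\end{proposition}

\begin{proof}
\textit{1) The differential equation.}
For complex $I$ and $h$ with $|I-I_0|<\varepsilon$ and $|h|<\varepsilon/N$, consider
\begin{equation}\label{eq:ode}
\dot\Lambda=F_N(t,\Lambda,h):=\sum_{n<N}h^{2n}f_n(t,\Lambda),\qquad
\Lambda(0)=\frac{I-\pi h-I_0}\pi .
\end{equation}
For small $\varepsilon$ we have
$|F_N-f_0|\leq\sum_{n\geq1}(C\varepsilon)^{2n}\leq\varepsilon$. Since $f_0(t,0)=0$,
this gives $|F_N(t,0,h)|\leq\varepsilon$. By Cauchy's inequality, $F_N$ is
$L$-Lipschitz in $\Lambda$ on $|\Lambda|\leq r/8$, with $L$ independent of $N$ and
$\varepsilon$. Take $\varepsilon$ so small that $3\varepsilon e^L\leq r/16$. By
Gronwall's lemma, the solution $\Lambda_N(t,I,h)$ exists on $[0,1]$ and satisfies
$|\Lambda_N|\leq r/16$. It is holomorphic in $(I,h)$.

If $N'>N$, then $F_{N'}-F_N=\O(h^{2N})$ as $h\to0$, so
$\Lambda_{N'}-\Lambda_N=\O(h^{2N})$. The coefficient of $h^n$ in $E+\Lambda_N(1,I,h)$
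is therefore the same for all $N>n/2$. Call it $\lambda_n(I)$. Cauchy's inequality in
$h$, with $N=n$, gives $|\lambda_n|\leq r(n/\varepsilon)^n$ for $n\geq1$. For general
$N$ it gives
\begin{equation}\label{eq:tail}
\Bigl|E+\Lambda_N(1,I,h)-\sum_{n<2N}h^n\lambda_n(I)\Bigr|
\leq r\Bigl(\frac{N|h|}\varepsilon\Bigr)^{2N}
\qquad\text{if }|h|\leq\frac\varepsilon{2N}.
\end{equation}

\textit{2) The first two terms.}
Let $N=1$, with $I$ and $h$ real. By \eqref{eq:adiab}, $A_t(\Lambda_1(t,I,h))$ does not
depend on $t$. We have $A_0(\lambda)=I_0+\pi\lambda$ and $A_1(\lambda)=A(E+\lambda)$.
Hence $E+\Lambda_1(1,I,h)=A^{-1}(I-\pi h)$, which identifies $\lambda_0$ and
$\lambda_1$.

\textit{3) Comparison with the eigenvalue.}
Take $h=\h$ and $I=2\pi k\h$. The $k$-th eigenvalue of $\h^2D_x^2+x^2$ is $(2k-1)\h$,
so
\[
\mu_k(0)=(2k-1)\h-I_0/\pi=\Lambda_N(0,I,\h).
\]
As long as $|\mu_k(t)|\leq r/8$, Lemma \ref{lem:HF} and Proposition \ref{prop:mean}
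show that $|\dot\mu_k-F_N(t,\mu_k,\h)|\leq(C\h N)^{2N}$ almost everywhere. Gronwall's
lemma then gives
\[
|\mu_k(t)-\Lambda_N(t,I,\h)|\leq e^L(C\h N)^{2N}.
\]
Here $C$ does not depend on $\varepsilon$, and $\h N\leq\varepsilon$. So the right-hand
side is less than $r/16$ if $\varepsilon$ was chosen small enough. By continuity,
$|\mu_k(t)|$ never reaches $r/8$, and the estimate holds up to $t=1$. Since
$\mu_k(P)=E+\mu_k(1)$, \eqref{eq:tail} gives \eqref{eq:local}. The last claim follows
from $\mu_k(1)<c_0$ and Lemma \ref{lem:apriori}.
\end{proof}

\subsection{Summation and Conclusion}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $E$ vary, and cover $A([E_1,E_2])$ by finitely many of the discs of Proposition
\ref{prop:local}. At a real point $I$ of such a disc, take $\h=I/(2\pi k)$ and let
$k\to\infty$. By \eqref{eq:local}, $\sum\h^n\lambda_n(I)$ is the asymptotic expansion
of the real sequence $\mu_k(P)$. Its coefficients are therefore real and independent of
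the disc. By the identity theorem, the $\lambda_n$ are well defined on the union of the
discs. Let $V\supset A([E_1,E_2])$ be an open rectangle, relatively compact in this
union, and let $J=V\cap\R$.

For a small constant $c>0$, set
\[
N=\lfloor c/\h\rfloor,\qquad\lambda(\h,I)=\sum_{n<2N}\h^n\lambda_n(I).
\]
By Lemma \ref{lem:sum}, this is a classical analytic symbol on $V$. The values of
$\lambda_0$ and $\lambda_1$ show that it equals $A^{-1}(I-\pi\h)+\O(\h^2)$. If
$Cc\leq1/e$, the right-hand side of \eqref{eq:local} is at most
$e^{-2N}\leq e^2e^{-2c/\h}$. This proves \eqref{eq:main}.

For $k\in\mathcal K_\h$, both $\mu_k(P)$ and $\lambda(\h,2\pi k\h)$ are thus equal to
$A^{-1}(2\pi\h(k-\frac12))+\O(\h^2)$. Both sequences therefore increase by at least
$\h/C$ at each step, start below $E_1-1/C$, and end above $E_2+1/C$. These $\mu_k(P)$
are consecutive min-max values below the essential spectrum. So they include the whole
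spectrum of $P$ in $[E_1-1/C,E_2+1/C]$, counted with multiplicity. Since
$e^{-c/\h}=o(\h)$, statements (i), (ii) and (iii) follow.
\end{proof}

\appendix

\section{Classical analytic symbols}\label{apx}

We use the definition adopted in \cite{Du}, which comes from \cite{Sj}, with the
convention $0^0=1$.

\begin{definition}
A family $a(\h,\cdot)$, $0<\h<\h_0$, of holomorphic functions on an open set
$V\subset\C$ is a \emph{classical analytic symbol} if there are holomorphic functions
$a_n$ on $V$ with the following property. On each compact subset of $V$ there is $C$
such that, for all integers $n,L\geq0$ and all $\h$,
\[
|a_n|\leq C^{n+1}n^n,\qquad
\Bigl|a(\h,\cdot)-\sum_{n<L}\h^na_n\Bigr|\leq C^{L+1}L^L\h^L .
\]
\end{definition}

The next lemma is standard.

\begin{lemma}[Summation]\label{lem:sum}
Let the $a_n$ be holomorphic on $V$ with $|a_n|\leq C^{n+1}n^n$, and let
$0<c\leq1/(4eC)$. Then $a(\h,\cdot)=\sum_{n<2\lfloor c/\h\rfloor}\h^na_n$ is a
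classical analytic symbol with coefficients $a_n$.
\end{lemma}

\begin{proof}
Put $\tau_n=(Cn\h)^n$. For $n<2\lfloor c/\h\rfloor$ we have
$\tau_{n+1}/\tau_n\leq eC(n+1)\h\leq\frac12$. So if $L\leq2\lfloor c/\h\rfloor$, the
difference $a-\sum_{n<L}\h^na_n$ is bounded by $2C\tau_L$. If
$L>2\lfloor c/\h\rfloor$, then $L\h/c>1$. The difference then has at most $L$ terms,
each bounded by $C(L\h/c)^L$.
\end{proof}

\end{document}
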